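\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{otherth}{\bf Theorem}
\renewcommand{\theotherth}{\Alph{otherth}}
\theoremstyle{definition}
\newtheorem{rk}{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ii}{\mathrm i}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}

\title[Toeplitz operators and arbitrary radial weights]{Schatten class Toeplitz operators on Bergman spaces with arbitrary radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every radial weight $\omega$, we describe the positive Toeplitz operators on $A^2_\omega$ that are bounded, compact, or in the Schatten ideal $S_p$, $0<p<\infty$, and we estimate their eigenvalues from both sides with absolute constants. The Schatten class criterion is shown to fail for general non-radial weights.
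\end{abstract}

\maketitle

\section{Introduction}

We write $\D$ for the open unit disk and $dA$ for area measure, normalized so that $\D$ has measure one. By a weight we mean an integrable function $\omega\ge0$ that does not vanish almost everywhere on any annulus $r<|z|<1$. The analytic functions on $\D$ with
\[
\|f\|^2=\int_\D|f(z)|^2\,\omega(z)\,dA(z)<\infty
\]
form the Bergman space $A^2_\omega$. Except in Theorem \ref{T4} and its proof, we assume that $\omega$ is radial, and we assume nothing else. In terms of the moments $\omega_n=\|z^n\|^2$, the functions $e_n(z)=z^n/\sqrt{\omega_n}$ are an orthonormal basis, and the reproducing kernel at $z$ is $K_z=\sum_n\overline{e_n(z)}\,e_n$. We put $k_z=K_z/\|K_z\|$.

In what follows $\mu$ is a finite positive Borel measure on $\D$. Its Toeplitz operator, defined at first on polynomials, and its Berezin transform are
\[
T_\mu f(z)=\int_\D f(\xi)\,\overline{K_z(\xi)}\,d\mu(\xi),\qquad B_\omega\mu(z)=\int_\D|k_z(\xi)|^2\,d\mu(\xi).
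\]
The coefficient of $e_n$ in $T_\mu f$ is $\int f\,\overline{e_n}\,d\mu$. Hence $T_\mu$ is bounded exactly when $\mu$ is a Carleson measure, that is, when $A^2_\omega$ embeds boundedly in $L^2(\mu)$, and then
\[
\langle T_\mu f,g\rangle=\int_\D f\,\overline g\,d\mu,\qquad \tr T_\mu=\int_\D\|K_z\|^2\,d\mu(z).
\]
In the literature on large Bergman spaces, the operator with symbol $\mu$ is usually our $T_{\omega\mu}$. We absorb the weight into the measure because our weights may vanish.

Since the work of Luecking \cite{Lue} on the standard weights, these operators have been studied in two separate settings. The first is that of smooth, rapidly decreasing weights, which goes back to Lin and Rochberg \cite{LR}. For a class $\mathcal W$ of such weights, Carleson measures were described by Pau and Pel\'aez \cite{PP}, and Schatten class Toeplitz operators by Arroussi, Park and Pau \cite{APP}. Wider classes, which contain non-radial weights but still require local regularity, are treated in \cite{EMMN,EE} and, by means of the kernel estimates of \cite{HLS}, in \cite{ZWH}. The second setting is that of radial weights with the doubling property $\omega_n\le C\omega_{2n}$. There the two problems were solved by Pel\'aez and R\"atty\"a \cite{PR1,PR2}; see also \cite{PRS} and the recent paper \cite{PRWW}. A general radial weight belongs to neither setting, and we know of no earlier solution of either problem for it.

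We begin with boundedness and compactness. For integers $0\le m\le n$, set
\[
C_\mu(m,n)=\frac{n-m+1}{\sqrt{\omega_m\,\omega_n}}\ \sup_\theta\int_{|\arg z-\theta|\le\frac1{n-m+1}}|z|^{m+n}\,d\mu(z).
\]
Distances between angles are taken modulo $2\pi$, and $\arg0=0$.

\begin{theorem}\label{T1}
Let $\omega$ be a radial weight.
\begin{enumerate}
\item[(i)] With absolute constants,
\[
\|T_\mu\|\asymp\sup_{z\in\D}B_\omega\mu(z)\asymp\sup_{0\le m\le n}C_\mu(m,n).
\]
In particular, $T_\mu$ is bounded if and only if either supremum is finite.
\item[(ii)] $T_\mu$ is compact if and only if $B_\omega\mu(z)\to0$ as $|z|\to1^-$, and if and only if $\max_{m\le n}C_\mu(m,n)\to0$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

For a positive compact operator $T$, we list the eigenvalues as $s_1(T)\ge s_2(T)\ge\cdots$. Such an operator is in the Schatten ideal $S_p$ when $\|T\|_p^p=\sum_js_j(T)^p$ is finite. We shall use the inequality $\|S+T\|_p^p\le\|S\|_p^p+\|T\|_p^p$ for $0<p\le1$ \cite{M}, as well as the min-max principle; see \cite[Chapter 1]{Zhu} for background.

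Since $\omega$ has no smoothness, we take the local scale from the Bergman metric. Define
\[
\tau(z)=\big(\Delta\log\|K_z\|\big)^{-1/2},\qquad d\lambda_\tau=\frac{dA}{\tau^2},\qquad
\widehat\mu_\delta(z)=\int_{D(z,\delta\tau(z))}\|K_\xi\|^2\,d\mu(\xi),
\]
where $D(z,r)$ is the Euclidean disk of center $z$ and radius $r$. In Section 2 we also construct, from the moments alone, a countable Borel partition $\cQ$ of $\D$, whose members we call cells. We write
\[
a_Q=\int_Q\|K_z\|^2\,d\mu(z),\qquad Q\in\cQ .
\]
Our main result reads as follows.

\begin{theorem}\label{T2}
Let $\omega$ be a radial weight, let $0<p<\infty$, and let $0<\delta\le\delta_0$, where $\delta_0>0$ depends only on $\omega$. Then $T_\mu\in S_p(A^2_\omega)$ if and only if $\widehat\mu_\delta\in L^p(\D,d\lambda_\tau)$. Moreover,
\begin{equation}\label{main}
\|T_\mu\|_p^p\asymp\sum_{Q\in\cQ}\Big(\int_Q\|K_z\|^2\,d\mu(z)\Big)^p,
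\end{equation}
with constants depending only on $p$. If $p>1$, these conditions are also equivalent to $B_\omega\mu\in L^p(\D,d\lambda_\tau)$.
\end{theorem}

For $\omega\in\mathcal W$, the first assertion is the main theorem of \cite{APP}; see Remark \ref{R1}. Neither the restriction $p<\infty$ nor, in the last assertion, the restriction $p>1$ can be removed; see Remark \ref{R2}.

The method also gives information on individual eigenvalues. Let $n_\mu(t)$ be the number of eigenvalues of $T_\mu$ larger than $t$. Let $N_\mu(t)$ be the least number of cells that have to be removed from $\D$ in order that the restriction $\nu$ of $\mu$ to the remaining set satisfy $\sup_\D B_\omega\nu\le t$.

\begin{theorem}\label{T3}
There is an absolute constant $C$ such that the following holds whenever $\omega$ is a radial weight and $T_\mu$ is compact.
\begin{enumerate}
\item[(i)] For every $t>0$,
\[
\frac1C\,N_\mu(Ct)\le n_\mu(t)\le C\int_{t/C}^\infty N_\mu(s)\,\frac{ds}s .
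\]
\item[(ii)] For every $n\ge1$,
\[
\beta_n\le\sum_{j=1}^ns_j(T_\mu)\le C\beta_n,\qquad\text{where}\quad
\beta_n=\sup_{w_1,\dots,w_n\in\D}\int_\D\max_{j\le n}|k_{w_j}|^2\,d\mu .
\]
\end{enumerate}
\end{theorem}

By Ky Fan's dominance principle, (ii) determines every symmetric norm of $T_\mu$ up to an absolute factor. The integral in (i) is needed: if $\omega=1$ and $\mu$ is area measure on $D(0,1/2)$, then $N_\mu$ is bounded while $s_j(T_\mu)=4^{-j}$. The closest earlier results are the trace and eigenvalue estimates of El-Fallah, Mahzouli, Marrhich and Naqos \cite{EMMN} and of El-Fallah and El Ibbaoui \cite{EE} for locally regular weights.

Our theorems do not include the non-radial weights of \cite{EMMN,EE,ZWH}. One might hope for a common generalization to all weights $e^{-2\varphi}$ with $\varphi$ subharmonic. This is false, however the cells are chosen. (For $p=1$, \eqref{main} is just the trace formula.)

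\begin{theorem}\label{T4}
There is a weight $\omega=e^{-2\varphi}$, with $\varphi\in C^\infty(\D)$ and $\Delta\varphi>0$, such that \eqref{main} fails for every $p\in(0,\infty)\setminus\{1\}$ and every partition $\cQ$ of $\D$. This remains so if $\mu$ is required to have finite support and the constants may depend on $\omega$, $p$ and $\cQ$.
\end{theorem}

Several of our tools are classical. We work with the maximal term of the kernel, as in Wiman--Valiron theory. Decompositions into annuli on which one monomial dominates appear in the work of Erd\H os and K\H ov\'ari \cite{EK}, Lusky \cite{Lus}, Harutyunyan and Lusky \cite{HL}, and Abakumov and Doubtsov \cite{AD}. On each annulus we adapt the maximal function proof of Carleson's embedding theorem, in the form of the atomic decomposition of tent spaces \cite{CMS}. Estimating one cell at a time when $p<1$ is an idea already used in \cite{LR,EE}.

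We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ when this holds in both directions. Constants are absolute unless we say otherwise; in particular, they do not depend on $\omega$.

Section 2 contains the kernel estimates, a maximal inequality and the construction of the cells. Theorem \ref{T1} is proved in Section 3, Theorems \ref{T3} and \ref{T2} in Section 4, and Theorem \ref{T4} in Section 5.

\section{Preliminaries and basic properties}

The moments decrease strictly to $0$ and satisfy $\omega_n^{1/n}\to1$. By the Cauchy--Schwarz inequality they are log-convex. Thus the numbers $x_n=(\omega_{n+1}/\omega_n)^{1/2}\in(0,1)$ are nondecreasing and tend to $1$. For $0\le r<1$ put
\[
M(r)=\max_ne_n(r),\quad h_n(r)=\frac{e_n(r)}{M(r)},\quad J(r)=\{n:h_n(r)\ge\tfrac12\},\quad L(r)=\#J(r).
\]
We write $M(z)$ for $M(|z|)$, and similarly for $h_n$, $J$ and $L$. Since $e_{n+1}(r)/e_n(r)=r/x_n$, we have $h_n(x_n)=1$.

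For $r>0$, the function $\log h_n(r)$ is concave in $n$, and it is also concave in $\log r$. Moreover, $h_n\to0$ locally uniformly as $n\to\infty$, and $M(r)\to\infty$ as $r\to1^-$. It follows that $J(r)$ is a finite interval of integers, that $L$ is locally bounded, and that $\{r:h_n(r)\ge c\}$ is a compact subinterval of $[0,1)$ for $0<c\le1$. Note that $J(0)=\{0\}$.

\subsection{Reproducing kernel estimates}

\begin{lemma}\label{L1}
Let $|z|=r<1$, $n\in J(r)$ and $L=L(r)$.
\begin{enumerate}
\item[(a)] $h_k(r)\le4\cdot2^{-|k-n|/L}$ for all $k\ge0$.
\item[(b)] $\frac14LM(r)^2\le\|K_z\|^2\le C_0LM(r)^2$, with $C_0$ an absolute constant.
\item[(c)] If $r>0$ and $2^{-1/L}\le s/r\le2^{1/L}$, then $s<1$ and $h_n(s)\ge1/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $r>0$. Choose $m$ with $h_m(r)=1$. The integers $m\pm L$ are not in $J(r)$, so concavity gives $h_k(r)\le2^{-|k-m|/L}$ when $|k-m|\ge L$. Hence $h_k(r)\le2\cdot2^{-|k-m|/L}$ for all $k$, and (a) follows because $|m-n|<L$. Part (b) follows from (a) and the identity $\|K_z\|^2=M(r)^2\sum_kh_k(r)^2$. For $s$ as in (c), part (a) gives
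\[
\frac{e_k(s)}{e_n(s)}=\frac{h_k(r)}{h_n(r)}\Big(\frac sr\Big)^{k-n}\le8,\qquad k\ge0 .
\]
As $e_k(1)\to\infty$, this forces $s<1$, and then it says that $h_n(s)\ge1/8$.
\end{proof}

For $z\ne0$ and $0<t\le1/2$, let $U(z,t)=\{ze^u:|u|\le t/L(z)\}$. By Lemma \ref{L1}(c), this is a subset of $\D$.

\begin{lemma}\label{L2}
There is an absolute constant $t_0\in(0,1/4]$ such that, for $z\in\D\setminus\{0\}$:
\begin{enumerate}
\item[(a)] $L(\zeta)\asymp L(z)$ and $|\langle k_z,k_\zeta\rangle|\ge1/2$ for $\zeta\in U(z,t_0)$;
\item[(b)] for each $m\ge1$ there is a subspace $V$ of dimension at most $m$ with $\dist(k_\zeta,V)\lesssim2^{-m}$ for all $\zeta\in U(z,1/4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=re^{\ii\theta}$, $n\in J(r)$ and $L=L(r)$. For $\zeta=ze^{\overline u}$ we have
\[
K_\zeta=M(r)\,e^{nu}\,\Phi(u),\qquad \Phi(u)=\sum_kh_k(r)\,e^{-\ii k\theta}e^{(k-n)u}\,e_k .
\]
By Lemma \ref{L1}(a) and the definition of $J(r)$, the $A^2_\omega$-valued function $\Phi$ is analytic near the disk $|u|\le1/(2L)$, and $\|\Phi(u)\|^2\asymp L$ on that disk. Together with Lemma \ref{L1}(c), this gives $\|K_\zeta\|^2\asymp L|e_n(\zeta)|^2\asymp LM(\zeta)^2$. Hence $L(\zeta)\asymp L$, by Lemma \ref{L1}(b).

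Now let $|u|\le1/(4L)$. Cauchy's estimates show that $\|\Phi(u)-\Phi(0)\|\lesssim L^{3/2}|u|$, and that $\Phi(u)$ is within $C2^{-m}L^{1/2}$ of the span of the first $m$ Taylor coefficients of $\Phi$. Since $k_\zeta$ is a unimodular multiple of $\Phi(u)/\|\Phi(u)\|$, the remaining assertions follow.
\end{proof}

\subsection{A maximal inequality}

The intervals $R_n=\{r:n\in J(r)\}$ form a locally finite cover of $[0,1)$. Go through them in order, and discard an interval whenever those that remain still cover. This produces a minimal subcover $\{R_{n_i}\}$, with $0=n_0<n_1<\cdots$. If three intervals have a common point, one of them lies in the union of the other two. Therefore
\begin{equation}\label{two}
\text{each $J(r)$ contains either one or two of the integers $n_i$.}
\end{equation}
Let $\Omega_i$ be the set of $z\in\D$ for which $i$ is the least index with $n_i\in J(z)$. These sets partition $\D$. We also need the larger intervals $R_i^*=\{r:h_{n_i}(r)\ge1/8\}$.

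\begin{lemma}\label{L3}
For every $k\ge0$, one has $\sum_i\sup_{r\in R_i^*}h_k(r)^2\lesssim1$.
\end{lemma}

\begin{proof}
Put $y_i=x_{n_i}$ and $y_{-1}=0$. Since $h_{n_i}(y_i)=1$, property \eqref{two} gives $h_{n_{i\pm2}}(y_i)<1/2$. Also, $h_k(r)=h_k(y_i)\,h_{n_i}(r)\,(r/y_i)^{k-n_i}$ for $r>0$, so that
\begin{equation}\label{three}
h_k(r)\le h_k(y_i)\,h_{n_i}(r)\qquad\text{if }(k-n_i)(r-y_i)\le0 .
\end{equation}
Define $j$ and $l$ by $n_j\le k<n_{j+1}$ and $y_l\le r<y_{l+1}$. If $j>l$, then \eqref{three} gives $h_k(r)\le h_{n_j}(r)$, and $h_{n_{i+2}}(r)\le\frac12h_{n_i}(r)$ for $i\ge l+1$. If $j<l$, it gives $h_k(r)\le h_{n_{j+1}}(r)$, and $h_{n_{i-2}}(r)\le\frac12h_{n_i}(r)$ for $2\le i\le l$. Iterating, we find in all cases that
\[
h_k(r)\le2^{1-|j-l|/2}.
\]
If $r\in R_i^*$, this estimate with $n_i$ in place of $k$ shows that $|i-l|\le8$. Hence $h_k\le2^{5-|i-j|/2}$ on $R_i^*$, and we can sum over $i$.
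\end{proof}

We shall use the maximal theorem of Hardy and Littlewood \cite[Chapter II, Theorem 3.1]{G}.

\begin{otherth}\label{HLmax}
If $g$ is in the Hardy space $H^2$ and $g^*(\theta)=\sup\{|g(u)|:u\in\D,\ |u-e^{\ii\theta}|\le3(1-|u|)\}$, then $\int_0^{2\pi}g^*(\theta)^2\,d\theta\lesssim\|g\|_{H^2}^2$.
\end{otherth}

For a positive operator $T$ on $A^2_\omega$, put $F_T(z)=\langle TK_z,K_z\rangle$, $\widetilde T(z)=\langle Tk_z,k_z\rangle$ and
\[
G_i(\theta)=\sup\Big\{\frac{F_T(z)}{M(z)^2}:\ z\in\Omega_i,\ |\arg z-\theta|<\frac1{L(z)}\Big\}.
\]

\begin{proposition}\label{Pmax}
If $T$ is positive and of trace class, then $\sum_i\int_0^{2\pi}G_i\,d\theta\lesssim\tr T$.
\end{proposition}

\begin{proof}
We have $F_T=\sum_js_j(T)|f_j|^2$ with $\{f_j\}$ orthonormal. It is therefore enough to treat $F_T=|f|^2$, where $f=\sum_kb_ke_k$. Fix $i$, and write $n=n_i$ and $R_i^*=[\rho,\sigma]$. On $\Omega_i$,
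\[
\frac{|f(z)|}{M(z)}\le\Big|\frac{f(z)}{e_n(z)}\Big|\le|g_1(z/\sigma)|+|g_2(\rho/z)|,
\]
where
\[
g_1(u)=\sum_{k\ge n}b_k\frac{h_k(\sigma)}{h_n(\sigma)}u^{k-n},\qquad g_2(u)=\sum_{k<n}b_k\frac{h_k(\rho)}{h_n(\rho)}u^{n-k}.
\]
The second term is absent if $n=0$, and $\rho>0$ otherwise.

Let $z\in\Omega_i$ and $L=L(z)$. By Lemma \ref{L1}(c), both $|z/\sigma|$ and $|\rho/z|$ are at most $2^{-1/L}\le1-1/(2L)$. If $|\arg z-\theta|<1/L$, these two points therefore lie in the regions of Theorem \ref{HLmax} with vertices $e^{\ii\theta}$ and $e^{-\ii\theta}$ respectively. Consequently
\[
\int_0^{2\pi}G_i\,d\theta\lesssim\|g_1\|_{H^2}^2+\|g_2\|_{H^2}^2\le64\sum_k|b_k|^2\sup_{R_i^*}h_k^2 .
\]
Now sum over $i$ and apply Lemma \ref{L3}.
\end{proof}

\subsection{Carleson type boxes}

Let $\Omega_i^+$ consist of those $z\in\Omega_i$ for which at least half of the elements of $J(z)$ are $\ge n_i$, and let $\Omega_i^-=\Omega_i\setminus\Omega_i^+$. We call the sets $\Omega_i^\pm$ \emph{bands}. For $z\in\Omega_i^\pm$, the set
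\[
J'(z)=\{n_i\pm j:\ 0\le j<\lceil L(z)/2\rceil\}
\]
is contained in $J(z)$. Given a point $w$ in a band $\Omega$, define
\[
S(w)=\Big\{z\in\Omega:\ L(z)\ge L(w),\ |\arg z-\arg w|\le\frac\eta{L(w)}\Big\},\qquad \chi_w=L(w)\,M^2\,\mathbf 1_{S(w)} .
\]
The absolute constant $\eta\in(0,1]$ is fixed in the next lemma. Observe that
\begin{equation}\label{common}
J'(w)\subset J(z)\cap J(w),\qquad z\in S(w).
\end{equation}

\begin{lemma}\label{L4}
If $\eta$ is small enough, then for every $w\in\D$ one has $\chi_w\lesssim|k_w|^2$ on $\D$, and $\int\chi_w\,d\mu\le8\sup_{m\le n}C_\mu(m,n)$.
\end{lemma}

\begin{proof}
Let $w\in\Omega_i$, $z\in S(w)$ and $\vartheta=\arg z-\arg w$. By \eqref{common} and Lemma \ref{L1}(a),
\[
\begin{split}
\frac{|K_w(z)|}{M(z)M(w)}&=\Big|\sum_kh_k(z)h_k(w)e^{\ii(k-n_i)\vartheta}\Big|\\
&\ge\sum_kh_k(z)h_k(w)-\frac\eta{L(w)}\sum_k|k-n_i|\,h_k(w)\ge\Big(\frac18-C\eta\Big)L(w).
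\end{split}
\]
Choose $\eta$ with $C\eta\le1/16$. The first assertion then follows from Lemma \ref{L1}(b).

For the second, write $J'(w)=\{m,\dots,n\}$, so that $L(w)/2\le n-m+1\le L(w)$. On $S(w)$ we have $|\arg z-\arg w|\le1/(n-m+1)$ and, by \eqref{common}, $M^2\le4|e_me_n|$. Hence $\int\chi_w\,d\mu\le8C_\mu(m,n)$.
\end{proof}

The next result is our main tool. It will matter both that the points lie in a prescribed set and that the coefficients do not exceed $1$.

\begin{proposition}\label{Pdom}
Let $T$ be a positive trace class operator with $\|T\|\le1$, and let $E\subset\D$. There are countably many points $w_\alpha\in E$ and numbers $c_\alpha\in(0,1]$ such that
\[
\sum_\alpha c_\alpha\lesssim\tr T\qquad\text{and}\qquad F_T(z)\lesssim\sup_\alpha c_\alpha\,\chi_{w_\alpha}(z),\quad z\in E .
\]
\end{proposition}

\begin{proof}
Fix a band $\Omega\subset\Omega_i$ and $j\in\mathbb Z$, and consider
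\[
X=\{z\in E\cap\Omega:\ 2^j<F_T(z)/M(z)^2\le2^{j+1}\}.
\]
Select $w_1,w_2,\dots$ for as long as possible, taking for $w_k$ a point of $X\setminus\bigcup_{l<k}S(w_l)$ at which the integer $L$ is smallest. If $l<k$, then $L(w_k)\ge L(w_l)$ and $w_k\notin S(w_l)$, so that $|\arg w_k-\arg w_l|>\eta/L(w_l)$. Thus the arcs with centers $\arg w_k$ and lengths $\eta/L(w_k)$ are disjoint. As $G_i>2^j$ on each of them,
\begin{equation}\label{pack}
\sum_k\frac\eta{L(w_k)}\le\big|\{G_i>2^j\}\big| .
\end{equation}
In particular, either the selection stops or $L(w_k)\to\infty$. In both cases the boxes $S(w_k)$ cover $X$.

Put $c_k=2^j/(C_0L(w_k))$. Since $F_T(w_k)\le\|K_{w_k}\|^2$, Lemma \ref{L1}(b) gives $c_k\le1$. On $X\cap S(w_k)$ we have $F_T\le2C_0\,c_k\chi_{w_k}$. Finally, collect the points obtained from all bands and all $j$. By \eqref{pack} and Proposition \ref{Pmax},
\[
\sum_\alpha c_\alpha\lesssim\sum_i\sum_j2^j\big|\{G_i>2^j\}\big|\le2\sum_i\int_0^{2\pi}G_i\,d\theta\lesssim\tr T.\qedhere
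\]
\end{proof}

\subsection{Cells}

Fix the integer $q=\lceil4\pi/\eta\rceil$. For each $l\ge0$, divide $[0,2\pi)$ into $q2^l$ equal half-open arcs. A \emph{cell of level $l$} is a nonempty set of the form
\[
Q=\{z\in\Omega:\ 2^l\le L(z)<2^{l+1},\ \arg z\in I\},
\]
where $\Omega$ is a band and $I$ is one of these arcs. The cells make up the partition $\cQ$. Note that $|I|<\eta/L(z)$ for $z\in Q$.

\begin{lemma}\label{L5}
Let $Q$ be a cell of level $l$.
\begin{enumerate}
\item[(a)] $|\langle k_z,k_w\rangle|\gtrsim1$ for $z,w\in Q$.
\item[(b)] $\operatorname{diam}Q\lesssim2^{-l}$, and for each $m\ge1$ there is a subspace $V_{Q,m}$ of dimension at most $Cm$ such that $\dist(k_z,V_{Q,m})\le2^{-m}$ for all $z\in Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $L(z)\ge L(w)$, so that $z\in S(w)$. Lemmas \ref{L4} and \ref{L1}(b) then give $|k_w(z)|^2/\|K_z\|^2\gtrsim L(w)/L(z)\ge1/2$.

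(b) Let $Q\subset\Omega_i^\pm$. If $l\le1$, the bound on the diameter is trivial, and by Lemma \ref{L1}(a) we can take the span of the $e_k$ with $|k-n_i|\le Cm$.

If $l\ge2$, both $n_i$ and $n_i\pm2^{l-2}$ belong to $J'(z)$ for all $z\in Q$. The quotient of the two corresponding basis functions thus has modulus between $1/2$ and $2$ on $Q$. Hence $2^{l-2}\log|z|$ varies by at most $\log4$ there. In the coordinates $(\log|z|,\arg z)$, the cell therefore lies in a square of side $C2^{-l}$. This bounds its diameter, and shows that it is covered by a bounded number of sets $U(z,1/4)$ with $z\in Q$. We take the sum of the subspaces given by Lemma \ref{L2}(b), with $m$ increased by an absolute constant.
\end{proof}

\begin{lemma}\label{L6}
Let $T$ be a positive compact operator on $A^2_\omega$.
\begin{enumerate}
\item[(a)] For $t>0$, one has $\#\{Q\in\cQ:\sup_Q\widetilde T>t\}\lesssim t^{-1}\tr T$.
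\item[(b)] For $1<p<\infty$, one has $\sum_Q\sup_Q(\widetilde T)^p\le C_p\|T\|_p^p$, where $C_p$ depends only on $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Q\subset\Omega_i$ has level $l$ and $\sup_Q\widetilde T>t$, then $G_i>2^{l-2}t$ on the arc that defines $Q$, by Lemma \ref{L1}(b). The number in (a) is therefore at most a constant times
\[
\sum_i\sum_{l\ge0}2^l\big|\{G_i>2^{l-2}t\}\big|\le\frac8t\sum_i\int_0^{2\pi}G_i\,d\theta ,
\]
and Proposition \ref{Pmax} applies. For (b), use $T\le t\,\mathrm{Id}+(T-t)_+$ and apply (a) to $(T-t)_+$. This gives
\[
\#\{Q:\sup_Q\widetilde T>2t\}\lesssim\frac1t\sum_j(s_j(T)-t)_+ .
\]
Multiply by $t^{p-1}$ and integrate over $t>0$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\subsection{Boundedness}

Suppose that $\mu$ is concentrated on a Borel set $E$, and let $\|f\|=1$. Apply Proposition \ref{Pdom} to the orthogonal projection $T$ onto the span of $f$, for which $F_T=|f|^2$. We get
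\[
\int_\D|f|^2\,d\mu\lesssim\sum_\alpha c_\alpha\int_\D\chi_{w_\alpha}\,d\mu\lesssim\sup_{w\in E}\int_\D\chi_w\,d\mu .
\]
By Lemma \ref{L4}, it follows that $\|T_\mu\|\lesssim\sup C_\mu(m,n)$, and that
\begin{equation}\label{support}
\|T_\mu\|\le C_1\sup_{w\in E}B_\omega\mu(w)
\end{equation}
for an absolute constant $C_1$.

In the other direction, it is clear that $B_\omega\mu\le\|T_\mu\|$. Fix $m\le n$ and $\theta$, and put $d=n-m+1$. Let $\sigma_m,\dots,\sigma_n$ be the positive geometric progression with $\sigma_m=\omega_m$ and $\sigma_n=\omega_n$. Log-convexity gives $\omega_k\le\sigma_k$, so the function
\[
f_{m,n,\theta}(z)=\frac1{\sqrt d}\sum_{k=m}^n\frac{(e^{-\ii\theta}z)^k}{\sqrt{\sigma_k}}
\]
has norm at most $1$. If $|\arg z-\theta|\le1/d$, the argument of each term differs from that of the first by at most $1$. Since $\cos1>1/2$, the inequality between the arithmetic and geometric means yields
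\[
|f_{m,n,\theta}(z)|\ge\frac1{2\sqrt d}\sum_{k=m}^n\frac{|z|^k}{\sqrt{\sigma_k}}\ge\frac{\sqrt d}2\,\frac{|z|^{(m+n)/2}}{(\omega_m\omega_n)^{1/4}} .
\]
Therefore
\begin{equation}\label{test}
C_\mu(m,n)\le4\sup_\theta\int_\D|f_{m,n,\theta}|^2\,d\mu\le4\|T_\mu\|,
\end{equation}
and (i) is proved.

\subsection{Compactness}

The polynomials are dense and $\|K_z\|\to\infty$, so $k_z\to0$ weakly as $|z|\to1^-$. Likewise, $|\langle f_{m,n,\theta},e_k\rangle|\le(n-k+1)^{-1/2}$ for $k\le n$, so $f_{m,n,\theta}\to0$ weakly as $n\to\infty$, uniformly in $m$ and $\theta$. In view of \eqref{test}, both conditions in (ii) are necessary.

Assume now that one of them holds, and let $\mu_r$ be the restriction of $\mu$ to $\{|z|>r\}$. As $r\to1^-$ we have $\mu_r(\D)\to0$. Hence $B_\omega\mu_r\to0$ uniformly on compact sets, and $C_{\mu_r}(m,n)\to0$ for fixed $m$ and $n$. Since $\mu_r\le\mu$, the assumption shows that one of the two suprema in (i), computed for $\mu_r$, tends to $0$. Thus $\|T_{\mu_r}\|\to0$. Each $T_{\mu-\mu_r}$ has finite trace, and so $T_\mu$ is compact.\qed

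\section{Membership in Schatten classes}

We first compare the averaging function with the numbers $a_Q$.

\begin{proposition}\label{Pavg}
There is $\delta_0>0$, depending on $\omega$, such that for $0<\delta\le\delta_0$ and $0<p<\infty$,
\[
\int_\D\widehat\mu_\delta^{\,p}\,d\lambda_\tau\asymp\sum_Qa_Q^p,\qquad\widehat\mu_\delta\le4B_\omega\mu,\qquad\sup_Q\lambda_\tau(Q)<\infty .
\]
In this statement and its proof, constants may depend on $\omega$, $\delta$ and $p$.
\end{proposition}

\begin{proof}
Put $\pi_k=|e_k(z)|^2/\|K_z\|^2\asymp h_k(z)^2/L(z)$. Differentiation gives
\begin{equation}\label{var}
\frac{|z|^2}{\tau(z)^2}=\sum_{j,k}\pi_j\pi_k(j-k)^2 .
\end{equation}
If $L(z)\ge2$, this sum is comparable to $L(z)^2$: the upper bound comes from Lemma \ref{L1}(a), and the lower bound from the terms with $j,k\in J(z)$. By Lemma \ref{L1}(c), $L(z)\ge1/(2(1-|z|))$. On compact sets $L$ is bounded, while $\tau$ is continuous and positive, with $\tau(0)^{-2}=2\omega_0/\omega_1$. Hence
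\begin{equation}\label{tauL}
\tau(z)\asymp1/L(z)\lesssim1-|z|,\qquad z\in\D .
\end{equation}
We can now choose $\delta_0$ so that $D(z,\delta_0\tau(z))\subset\D$ and
\begin{equation}\label{local}
\tau(\zeta)\asymp\tau(z),\qquad|\langle k_z,k_\zeta\rangle|\ge1/2,\qquad\zeta\in D(z,\delta_0\tau(z)).
\end{equation}
Indeed, this follows from Lemma \ref{L2}(a) if $|z|\ge1/2$, and from uniform continuity if $|z|\le1/2$. The inequality $\widehat\mu_\delta\le4B_\omega\mu$ is immediate from \eqref{local}.

For a cell $Q$ of level $l$, let $Q^*\supset Q$ be the set of $z$ such that $D(z,\delta\tau(z))$ meets $Q$. By \eqref{tauL}, \eqref{local} and Lemma \ref{L5}(b), we have $\tau\asymp2^{-l}$ on $Q^*$ and $\operatorname{diam}Q^*\lesssim2^{-l}$. Thus $\lambda_\tau(Q^*)\lesssim1$. Lemma \ref{L6}(a), applied with $t=1/5$ to the projection onto the span of $k_z$, shows that each $z$ belongs to a bounded number of the sets $Q^*$. Consequently $\widehat\mu_\delta^{\,p}\lesssim\sum_Qa_Q^p\mathbf 1_{Q^*}$, and integration gives one of the two inequalities.

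For the other, cover $Q$ by at most $C\varepsilon^{-2}$ disks of radius $\varepsilon2^{-l}$ with centers in $Q$. One of them, say $D_Q$, carries mass at least $\varepsilon^2a_Q/C$ for the measure $\|K_z\|^2d\mu(z)$. If $\varepsilon$ is small enough in terms of $\omega$ and $\delta$, then \eqref{tauL} and \eqref{local} give $D_Q\subset D(z,\delta\tau(z))$ for every $z\in D_Q$. So $D_Q\subset Q^*$, $\lambda_\tau(D_Q)\gtrsim1$, and $\widehat\mu_\delta\gtrsim a_Q$ on $D_Q$. The bounded overlap of the sets $Q^*$ now gives $\sum_Qa_Q^p\lesssim\int\widehat\mu_\delta^{\,p}\,d\lambda_\tau$.
\end{proof}

We turn to the eigenvalue estimates. The first of them will give the necessity in Theorem \ref{T2} for all $p$ at once.

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{The lower bound in (i).} Let $P$ be the spectral projection of $T_\mu$ for $(t,\infty)$, and let $\varepsilon=1/(4C_1)$, with $C_1$ as in \eqref{support}. Remove the cells on which $\sup_Q\widetilde P>\varepsilon$. By Lemma \ref{L6}(a), there are at most $Cn_\mu(t)$ of them. Let $E$ be the remaining set and $\nu$ the restriction of $\mu$ to $E$. For $w\in E$ we have $\|Pk_w\|^2\le\varepsilon$, and therefore
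\[
B_\omega\nu(w)\le2\int_\D|k_w-Pk_w|^2\,d\mu+2\int_\D|Pk_w|^2\,d\nu\le2t+2\varepsilon\|T_\nu\| .
\]
Then \eqref{support} gives $\|T_\nu\|\le2C_1t+\frac12\|T_\nu\|$. As $\|T_\nu\|$ is finite, we obtain $\sup_\D B_\omega\nu\le\|T_\nu\|\le4C_1t$. Thus $N_\mu(4C_1t)\le Cn_\mu(t)$. In particular, $N_\mu$ is finite.

\emph{The upper bound in (i).} By Lemma \ref{L5}(a), there is an absolute constant $C_2$ with $a_Q\le C_2\int_Q|k_w|^2d\mu$ for $w\in Q$. A cell with $a_Q>C_2s$ must therefore be among those removed in the definition of $N_\mu(s)$, so that
\begin{equation}\label{count}
\#\{Q:a_Q>C_2s\}\le N_\mu(s),\qquad s>0 .
\end{equation}
Take a family $\mathcal F$ of $N=N_\mu(t)$ cells whose removal leaves a measure $\nu$ with $B_\omega\nu\le t$. Then $\|T_\nu\|\le C_1t$. For $Q\in\mathcal F$, let $m_Q$ be the least positive integer with $4^{-m_Q}a_Q\le C_2t$. Let $V$ be the sum of the spaces $V_{Q,m_Q}$ of Lemma \ref{L5}(b), and let $P$ now be the projection onto $V^\perp$. We have
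\[
\tr(PT_{\mu-\nu}P)=\sum_{Q\in\mathcal F}\int_Q\|PK_z\|^2\,d\mu(z)\le\sum_{Q\in\mathcal F}4^{-m_Q}a_Q\le C_2tN .
\]
So $PT_{\mu-\nu}P$ has at most $N$ eigenvalues larger than $C_2t$. It follows that $\langle T_\mu f,f\rangle\le(C_1+C_2)t\|f\|^2$ on a subspace of codimension at most $N+\dim V$. By the min-max principle and \eqref{count},
\[
n_\mu\big((C_1+C_2)t\big)\lesssim N+\sum_Q\log^+\frac{a_Q}{C_2t}\le N_\mu(t)+\int_t^\infty N_\mu(s)\,\frac{ds}s\lesssim\int_{t/2}^\infty N_\mu(s)\,\frac{ds}s ,
\]
where the last step uses that $N_\mu$ is nonincreasing.

\emph{Part (ii).} The sum $\sum_{j\le n}s_j(T_\mu)$ is the maximum of $\tr(PT_\mu)=\int F_P\,d\mu$ over the orthogonal projections $P$ of rank at most $n$. If the range of $P$ is spanned by $k_{w_1},\dots,k_{w_n}$, then $|k_{w_j}(z)|^2=|\langle k_{w_j},PK_z\rangle|^2\le F_P(z)$. This proves the first inequality.

For a general $P$ of rank at most $n$, take $w_\alpha$ and $c_\alpha$ from Proposition \ref{Pdom}, with $E=\D$. Form a random set $W$ of indices by including each $\alpha$ independently with probability $c_\alpha$. Then $\mathbb E\,\#W\lesssim n$ and, by Lemma \ref{L4},
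\[
F_P(z)\lesssim\sup_\alpha c_\alpha|k_{w_\alpha}(z)|^2\le\mathbb E\max_{\alpha\in W}|k_{w_\alpha}(z)|^2 .
\]
Splitting $W$ into groups of at most $n$ indices, we conclude that
\[
\int_\D F_P\,d\mu\lesssim\mathbb E\Big(1+\frac{\#W}n\Big)\beta_n\lesssim\beta_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We first prove \eqref{main}, allowing constants to depend on $p$. If $T_\mu\in S_p$, then \eqref{count} and Theorem \ref{T3}(i) give $\#\{Q:a_Q>Ct\}\le Cn_\mu(t)$. Integrating against $t^{p-1}dt$, we obtain $\sum_Qa_Q^p\lesssim\|T_\mu\|_p^p$.

Conversely, suppose that $\sum_Qa_Q^p<\infty$, and let first $0<p\le1$. Let $T_Q$ be the Toeplitz operator of the restriction of $\mu$ to $Q$. It has trace $a_Q$, so $T_\mu=\sum_QT_Q$ in trace norm. If $f\perp V_{Q,m}$, then $|f(z)|\le2^{-m}\|f\|\,\|K_z\|$ on $Q$, and hence $\langle T_Qf,f\rangle\le4^{-m}a_Q\|f\|^2$. Thus $s_j(T_Q)\le4^{-m}a_Q$ for $j>Cm$ and $m\ge0$, and
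\[
\|T_\mu\|_p^p\le\sum_Q\|T_Q\|_p^p\lesssim\sum_Qa_Q^p .
\]

Next let $1<p<\infty$, with conjugate exponent $p'$. Take a finite orthonormal set $\{f_j\}$ and numbers $c_j\ge0$, and put $T=\sum_jc_j\langle\,\cdot\,,f_j\rangle f_j$. H\"older's inequality and Lemma \ref{L6}(b) give
\[
\sum_jc_j\int_\D|f_j|^2\,d\mu=\int_\D F_T\,d\mu\le\sum_Qa_Q\sup_Q\widetilde T\lesssim\Big(\sum_Qa_Q^p\Big)^{1/p}\Big(\sum_jc_j^{p'}\Big)^{1/p'} .
\]
With a single function, this shows that $\|T_\mu\|^p\lesssim\sum_Qa_Q^p$. Applying that bound to $\mu$ with finitely many cells removed, we see that $T_\mu$ is compact. We may then take eigenvectors of $T_\mu$ for the $f_j$, and duality gives $\|T_\mu\|_p^p\lesssim\sum_Qa_Q^p$.

This proves \eqref{main}, and the criterion in terms of $\widehat\mu_\delta$ follows from Proposition \ref{Pavg}. The same proposition shows that $B_\omega\mu\in L^p(\D,d\lambda_\tau)$ implies $\widehat\mu_\delta\in L^p(\D,d\lambda_\tau)$. Finally, if $p>1$ and $T_\mu\in S_p$, then $B_\omega\mu=\widetilde{T_\mu}$ is in $L^p(\D,d\lambda_\tau)$ by Lemma \ref{L6}(b), because $\sup_Q\lambda_\tau(Q)<\infty$.
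\end{proof}

In the next two remarks, constants may depend on the weight.

\begin{rk}\label{R1}
Let us check that Theorem \ref{T2} contains the main theorem of \cite{APP}. A weight $\omega=e^{-2\varphi}$ in $\mathcal W$ satisfies $(\Delta\varphi)^{-1/2}\asymp\tau_0$ for a positive radial function $\tau_0$ with $\tau_0(r)\to0$ and $\tau_0'(r)\to0$ as $r\to1^-$. It also satisfies $\|K_z\|^2\omega(z)\asymp\tau_0(z)^{-2}$; see \cite[Section 2.1]{APP}. We claim that $\tau\asymp\tau_0$. With the notation of \eqref{var} at the point $r$, put
\[
Y(s)=\frac{\|K_{re^s}\|^2\,\|K_{re^{-s}}\|^2}{\|K_r\|^4}=\sum_{j,k}\pi_j\pi_k\cosh\big(2s(j-k)\big).
\]
For $r$ near $1$ we have $Y(s)-1\gtrsim s^2L(r)^2$, and Lemma \ref{L1}(a) gives the reverse inequality when $0<sL(r)\le1/4$. Take $s=R\tau_0(r)$, with $R$ a large constant. For $r$ near $1$, the function $\tau_0$ varies by at most a factor $2$ on $[re^{-s},re^s]$, and so
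\[
\log Y(s)=2\big(\varphi(re^s)+\varphi(re^{-s})-2\varphi(r)\big)+O(1)\asymp R^2 .
\]
These estimates force $sL(r)\asymp1$, and the claim follows from \eqref{tauL}. Our averaging function for the measure $\omega\,d\mu$ is therefore comparable to $\mu(D(z,\delta\tau(z)))/\tau_0(z)^2$. Up to a change of $\delta$, this is the function used in \cite{APP}.
\end{rk}

\begin{rk}\label{R2}
Let $\omega(z)=(1-|z|)^{-1}\log^{-2}\frac e{1-|z|}$. Then $\omega_n\gtrsim1/\log(n+2)$, so that $\|K_z\|^2\lesssim(1-|z|)^{-1}\log\frac e{1-|z|}$. By \eqref{tauL},
\[
\int_\D\|K_z\|^{-2}\,d\lambda_\tau(z)=\infty .
\]
If $\mu$ is the unit mass at $0$, then $T_\mu$ has rank one, but the bounded function $B_\omega\mu(z)=\omega_0^{-2}\|K_z\|^{-2}$ is in no $L^p(\D,d\lambda_\tau)$ with $p\le1$. Also, the restrictions of $\|K_z\|^{-2}d\lambda_\tau$ to the disks $D(0,r)$ have uniformly bounded averaging functions and unbounded total masses. Hence $\|T_\mu\|$ is not controlled by $\sup\widehat\mu_\delta$, in contrast with the case of the class $\mathcal W$.
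\end{rk}

\section{Non-radial weights}

We now construct a weight for which arbitrarily many normalized kernels make almost the same prescribed angle with each other. In this section $K^v(z,w)$ denotes the reproducing kernel of $A^2_v$, and $k^v_w$ its normalization. Let $\phi_\zeta(z)=(\zeta-z)/(1-\overline\zeta z)$. Call $v$ \emph{admissible} if it is a finite product of functions of the form
\[
u_{\zeta,\varepsilon}=\frac{1+\varepsilon}{|\phi_\zeta|^2+\varepsilon},\qquad\zeta\in\D,\quad\varepsilon>0 .
\]
Such a weight is smooth on $\overline\D$, is at least $1$, and equals $1$ on the unit circle. Unless the product is empty, $\Delta\log v<0$.

\begin{lemma}\label{L7}
Let $N\ge0$, $0<\theta<1$ and $\gamma>0$. There are an admissible weight $v$, points $z_0,\dots,z_N\in\D$ and unimodular multiples $f_j$ of $k^v_{z_j}$ such that
\[
|\langle f_0,f_j\rangle-\sqrt\theta|<\gamma\quad(1\le j\le N),\qquad|\langle f_j,f_k\rangle-\theta|<\gamma\quad(1\le j<k\le N).
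\]
\end{lemma}

\begin{proof}
We use induction, starting from $v=1$ and $N=0$. Given $v$ and $z_0,\dots,z_N$, take $\zeta$ near $z_0$ and different from all the $z_j$. Put $\phi=\phi_\zeta$ and $v_\varepsilon=vu_{\zeta,\varepsilon}$. Splitting off the functions that vanish at $\zeta$, we get
\begin{equation}\label{split}
K^{v_\varepsilon}(z,w)=\phi(z)\overline{\phi(w)}\,H_\varepsilon(z,w)+k^{v_\varepsilon}_\zeta(z)\,\overline{k^{v_\varepsilon}_\zeta(w)},
\end{equation}
where $H_\varepsilon$ is the kernel for the weight $|\phi|^2v_\varepsilon$.

Let $\varepsilon\to0$. The functions $|\phi|^2u_{\zeta,\varepsilon}$ take values in $[0,1]$ and tend to $1$ uniformly outside each neighborhood of $\zeta$. The unit ball of $A^2_v$ is uniformly bounded near $\zeta$. Hence the norms defined by $|\phi|^2v_\varepsilon$ and by $v$ agree up to a factor $1+o(1)$, and $H_\varepsilon\to K^v$ locally uniformly.

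Since $v_\varepsilon\ge1$, functions of norm one in the spaces $A^2_{v_\varepsilon}$ form a normal family. By Fatou's lemma, any limit $f$ as $\varepsilon\to0$ satisfies $\int|f/\phi|^2v\,dA\le1$; in particular, $f/\phi$ is analytic. Thus $\limsup K^{v_\varepsilon}(z,z)\le|\phi(z)|^2K^v(z,z)$. It follows that the continuous functions
\[
q_\varepsilon(z)=|\phi(z)|^2H_\varepsilon(z,z)/K^{v_\varepsilon}(z,z)\in[0,1]
\]
tend to $1$ at each $z\ne\zeta$. As $q_\varepsilon(\zeta)=0$, there are points $\zeta_\varepsilon\to\zeta$ with $q_\varepsilon(\zeta_\varepsilon)=\theta$.

For $z\ne\zeta$, put $g_z=(\phi(z)/|\phi(z)|)\,k_z^{v_\varepsilon}$. By \eqref{split},
\[
\bigg|\langle g_w,g_z\rangle-\frac{\sqrt{q_\varepsilon(z)q_\varepsilon(w)}\ H_\varepsilon(z,w)}{\sqrt{H_\varepsilon(z,z)H_\varepsilon(w,w)}}\bigg|=\sqrt{(1-q_\varepsilon(z))(1-q_\varepsilon(w))}.
\]
Therefore
\[
\langle g_{z_j},g_{z_k}\rangle\to\langle k^v_{z_j},k^v_{z_k}\rangle,\qquad\langle g_{z_j},g_{\zeta_\varepsilon}\rangle\to\sqrt\theta\,\langle k^v_{z_j},k^v_\zeta\rangle .
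\]
If $f_j=c_jk^v_{z_j}$, take as new vectors $c_jg_{z_j}$ for $j\le N$, and $c_0g_{\zeta_\varepsilon}$ for $j=N+1$. They satisfy the required inequalities in $A^2_{v_\varepsilon}$, provided $\zeta$ is close enough to $z_0$ and then $\varepsilon$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Enumerate the pairs $(N,\theta)$ with $N\ge1$ and $\theta\in(0,1)$ rational. Let $v_j$, $j\ge1$, be the weight given by Lemma \ref{L7} for the $j$th pair, with $\gamma=(1-\theta)/(2N)$.

There is $\varepsilon_j>0$ such that the inequalities of that lemma remain true, at the same points, for every weight $v_ju$ with $u\ge1$ and $\int u\,dA\le1+\varepsilon_j$. Indeed, $K^{v_j}-K^{v_ju}$ is a positive semidefinite kernel. Testing with polynomials, which are dense in $A^2_{v_j}$, shows that it tends to $0$ at each point of the diagonal as $\int u\,dA\to1$. By the Cauchy--Schwarz inequality, it then tends to $0$ off the diagonal too.

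Put $v_0=1$, $\varepsilon_0=1$ and $\psi_0(z)=z$. We choose inductively involutions $\psi_n=\phi_{r_n}$, with $0<r_n<1$, so that
\[
\int_\D\ \prod_{k\le n,\ k\ne j}v_k\circ\psi_k\circ\psi_j\ dA<1+\varepsilon_j,\qquad0\le j\le n,
\]
and so that $\log v_n\circ\psi_n$ has $C^n$ norm at most $2^{-n}$ on $\{|z|\le1-2^{-n}\}$. This is possible because $\psi_n\to1$ locally uniformly as $r_n\to1$. In particular, for $j<n$ both $v_n\circ\psi_n\circ\psi_j$ and $v_j\circ\psi_j\circ\psi_n$ tend to $1$ pointwise and boundedly.

Let $\omega=\prod_kv_k\circ\psi_k$. This function is smooth, $\Delta\log\omega<0$, and by monotone convergence $\omega\circ\psi_j=v_ju$ with $u\ge1$ and $\int u\,dA\le1+\varepsilon_j$. The case $j=0$ shows that $\omega$ is integrable. The map $f\mapsto(f\circ\psi_j)\psi_j'$ is unitary from $A^2_\omega$ onto $A^2_{\omega\circ\psi_j}$, and it preserves normalized kernels up to unimodular factors. So, for each pair $(N,\theta)$, the space $A^2_\omega$ contains $N$ unimodular multiples of normalized kernels whose mutual inner products are within $(1-\theta)/(2N)$ of $\theta$.

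Let $\cQ$ be any partition of $\D$, and take $N=m^2$. Among the $N$ corresponding points there are $m$, say $z_1,\dots,z_m$, that lie either all in the same member of $\cQ$ or all in different members. Let $\mu$ place mass $\|K_{z_j}\|^{-2}$ at each of them. The right side of \eqref{main} is then $m^p$ or $m$.

The nonzero eigenvalues of $T_\mu$ are those of the Gram matrix $G$ of our $m$ unit vectors. Let $G_0$ be the matrix with $1$ on the diagonal and $\theta$ elsewhere. Then $G_0\ge(1-\theta)\mathrm{Id}$ and $\|G-G_0\|\le(1-\theta)/2$, so that $\frac12G_0\le G\le2G_0$. Hence $\|T_\mu\|_p^p$ is within a factor $2^p$ of
\[
X=(1-\theta+m\theta)^p+(m-1)(1-\theta)^p .
\]
Let $m\to\infty$. If $p>1$, then $X/m^p\to\theta^p$ and $X/m\to\infty$. If $p<1$, then $X/m^p\to\infty$ and $X/m\to(1-\theta)^p$. Taking $\theta$ close to $0$ in the first case and close to $1$ in the second, we see that \eqref{main} cannot hold with any constants.
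\end{proof}

\end{document}
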